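# Discriminants and Multiplicities for Strongly Coupled Phases

Claude

*Autonomous unpublished manuscript*

**Abstract.** Take a Calabi–Yau toric GIT problem and replace each coordinate by a graded self-dual representation of a reductive group of any rank. The phases then have positive-dimensional stabilizers, and their categories are noncommutative crepant resolutions. On the B-side, we show that all phases are derived equivalent and that the wall categories decompose with well-defined multiplicities. On the A-side, we determine the Coulomb and mixed Coulomb–Higgs components of the discriminant. We prove that the two kinds of multiplicity agree, which carries the theorem of Huang–Zhou to these non-abelian problems. One convex function governs both sides: its extremal points solve the vacuum equations, and its Legendre transform orders a semi-orthogonal decomposition.

## 1. Introduction

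For a torus acting on a vector space with trivial determinant, each wall in the space of stability conditions carries a category. Mirror symmetry predicts that the pieces of a semi-orthogonal decomposition (SOD) of this category correspond to the branches of the discriminant along the wall. Kite–Segal [KS], following Aspinwall–Plesser–Wang [APW], made this a numerical conjecture. Huang–Zhou [HZ] proved it, using [HK].

Non-abelian groups bring two difficulties. A generic quotient need not be Deligne–Mumford, the standard example being the Pfaffian phase of the Rødland model [HT]. Also, the discriminant is no longer given by a rational parametrization. One has to solve a system of Bethe equations and decide which of its singular solutions count.

We resolve both difficulties for self-dual matter whose charges lie on a ray. The rank of the group and the number of stability parameters are arbitrary. We do not reach all reductive GIT problems: representations that are not self-dual, and non-abelian matter with charges on several rays, are not treated. Nor do we construct an action of the fundamental group of the discriminant complement.

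### 1.1 Main Result

We work over $\mathbb C$. The weights of a representation are understood to be those of its linear functions, listed with multiplicity.

Let $K$ be a connected reductive group, with weight lattice $M_K$, real Cartan space $\mathfrak t$, Weyl group $W_K$ and half-sum of positive roots $\rho$. A **block** is a graded representation $U=\bigoplus_{j\ge0}U_j$ of $K$, with $U_{>0}\ne0$, satisfying the following conditions. We write $(\gamma,j)$ for a weight $\gamma$ of $U_j$.

- **(B1)** Each $U_j$ is self-dual, and the weights of $U_{>0}$ span $\mathfrak t^*$.
- **(B2)** Outside codimension two, the points of $U$ have closed orbit and trivial stabilizer.
- **(B3)** If $\lambda$ is a primitive cocharacter normal to a hyperplane spanned by weights, then $\langle\rho,\lambda\rangle+\frac14\sum_{(\gamma,j)}|\gamma(\lambda)|\notin\mathbb Z$.

Put
$$d=\sum_j j\dim U_j,\qquad \Sigma=\tfrac14\sum_{(\gamma,j)}[-\gamma,\gamma],\qquad \mathcal L=\{\mu\text{ dominant}:\mu+\rho\in\Sigma\}.$$
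We assume $\mathcal L\neq\emptyset$. By (B3), no point of $\rho+M_K$ lies on $\partial\Sigma$. Examples are $K=1$ with $U=U_1=\mathbb C$, and $K=\mathrm{Sp}(2k)$ with an odd number $n>2k$ of standard representations, in any degrees that are not all zero.

Our input is a list of blocks $(K_a,U_a)$, a torus $T$ with character lattice $M$, and nonzero charges $\beta_a\in M$ spanning $M_{\mathbb R}$. The group $T\times\prod K_a$ acts on $\bigoplus U_a$, where $T$ has weight $j\beta_a$ on the degree $j$ part of $U_a$. The problem is **Calabi–Yau** (CY) if $\sum d_a\beta_a=0$.

The **toric model** is the toric problem in which $\beta_a$ occurs as a weight $d_a$ times. Chambers and walls will be those of the toric model. A subspace $H\subset M_{\mathbb R}$ is **relevant** if it equals the cone spanned by the charges it contains.

#### 1.1.1 The A-side setup

For a block and $b,m\in\mathbb C$, set $z_{\gamma,j}=\gamma(\sigma)+jb+m$, where $\sigma\in\mathfrak t_{\mathbb C}$. The vacuum equations [HT, NS] are
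$$\prod_{(\gamma,j)}z_{\gamma,j}^{\gamma(\lambda)}=(-1)^{\langle2\rho,\lambda\rangle}\quad\text{for all cocharacters }\lambda.\tag{1.1}$$
A solution is required to have all $z_{\gamma,j}\ne0$ and to lie on no root hyperplane. Here $b$ is the scalar of the abelian gauge group, and $m$ is an auxiliary mass.

Set $b=1$. A **vacuum** of the block is a limit of solutions as $m\to0$, taken modulo $W_K$. Its **multiplicity** is the number of $W_K$-orbits of solutions that converge to it as $m\to0^+$. We will see that each vacuum is $\sigma=i\tau$ for a dominant $\tau\in\mathfrak t$. Roots or neutral weights may vanish on $\tau$; these are the mixed Coulomb–Higgs branches. Put
$$c_\tau=\prod_{(\gamma,j),\ j>0}(j+i\gamma(\tau))^j.$$

In a CY problem, let $H\ne M_{\mathbb R}$ be relevant, and let $\tau=(\tau_a)$ be a choice of vacuum for each block with $\beta_a\notin H$. The Coulomb branch is parametrized by
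$$H^\perp_{\mathbb C}\dashrightarrow (M/M\cap H)\otimes\mathbb C^*,\qquad s\longmapsto\prod_{\beta_a\notin H}\big(c_{\tau_a}\,\beta_a(s)^{d_a}\big)^{\beta_a}.\tag{1.2}$$
Let $\nabla_{H,\tau}\subset M\otimes\mathbb C^*$ be the preimage of the closure of the image. For a wall $W$, let $n^A_{W,H,\tau}$ be the multiplicity of $\nabla_{H,\tau}^{trop}$ on $W$. It is zero if $\nabla_{H,\tau}$ is not a hypersurface.

#### 1.1.2 The B-side setup

Let $V(\mu)$ be the irreducible representation of highest weight $\mu$. Each block gives graded algebras
$$R=\mathcal O(U)^K,\qquad \Lambda=\operatorname{End}_{[U/K]}\Big(\bigoplus_{\mu\in\mathcal L}V(\mu)\otimes\mathcal O_U\Big).$$
The torus $T$ acts on $Z=\operatorname{Spec}\bigotimes R_a$. For a chamber $C$, let $Z_C$ be the semistable locus. The **phase** $\mathcal X_C$ is the bounded derived category of coherent $T$-equivariant modules over $\bigotimes\Lambda_a$ on $Z_C$. When $\prod K_a$ acts freely over $Z_C$, this is the derived category of the quotient stack.

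For a relevant $H$, the blocks with $\beta_a\in H$ form a Higgs problem. Let $\mathcal Z_H$ be its minimal phase (Section 2.2). For a vacuum $\tau$ of a block, Section 2.4 defines a category $\mathcal H_\tau$ from the centralizer of $\tau$ acting on $U_0^\tau$. The pieces of our decompositions are the dg tensor products
$$\mathcal Z_{H,\tau}=\mathcal Z_H\otimes\bigotimes_{\beta_a\notin H}\mathcal H_{\tau_a}.$$

#### 1.1.3 Statement of Results

The first result concerns a single block. Write $\Lambda_0$ for the degree zero part of $\Lambda$.

**Theorem 1.1.** *A block has finitely many vacua, and each $c_\tau$ is real and positive. The category $\operatorname{Perf}\Lambda_0$ has an SOD with one piece $\mathcal H_\tau$ for each vacuum, and*
$$\operatorname{Hom}^*(\mathcal H_{\tau'},\mathcal H_\tau)=0\quad\text{if }\tau'\neq\tau\text{ and }c_{\tau'}\le c_\tau .$$
*The multiplicity of $\tau$ equals $\operatorname{rank}K_0(\mathcal H_\tau)$.*

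The second is a Jordan–Hölder theorem.

**Theorem 1.2.** *In any problem built from blocks, wall-crossing decomposes each phase and each wall category into copies of the $\mathcal Z_{H,\tau}$. The number of copies with a given label $(H,\tau)$ does not depend on the choices made. In a CY problem all phases are equivalent.*

Let $n^B_{W,H,\tau}$ be the number of copies in the category of the wall $W$.

**Theorem 1.3.** *In a CY problem built from blocks,*
$$n^A_{W,H,\tau}=n^B_{W,H,\tau}$$
*for every wall $W$, every proper relevant subspace $H$ and every $\tau$.*

Proposition 3.2 shows that no component is missing: solutions of the full vacuum equations stay bounded away from the $\nabla_{H,\tau}$.

### 1.2 Related Work

When every $K_a$ is trivial, Theorem 1.2 reduces to [KS] and Theorem 1.3 to [HZ]. We use both results. The algebra $\Lambda$ is due to Špenko–Van den Bergh [SV1]. Halpern-Leistner–Sam [HLS] treat representations that are quasi-symmetric for the whole gauge group, which ours usually are not.

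Windows for the Rødland model were found by Addington–Donovan–Segal [ADS]. The idea of combining $\Lambda$ with a window for an abelian factor appears in Rennemo–Segal [RS], for symplectic groups. Eager–Hori–Knapp–Romo [EHKR] attach special representations to the singular points of several one-parameter models. Lin–Romo [LR] point out that mixed branches of non-abelian models had been computed only in families of examples.

Our Main Lemma adapts the window argument of [HL, BFK]. The induction in Section 2.4 follows [SV2, BPT], with their ordering function replaced by the one that the vacuum equations dictate. Solving Bethe equations by convexity goes back to Yang–Yang [YY].

### 1.3 Outline

Section 2 treats the B-side. Section 3 solves the vacuum equations and compares the two sides. Each ends with examples.

## 2. The B-side

### 2.1 The algebra of a block

We use the following result [SV1, §1.6]. For a self-dual representation satisfying (B2), with $\mathcal L\ne\emptyset$ and no point $\mu+\rho$ on $\partial\Sigma$, the algebra $\Lambda$ is a noncommutative crepant resolution of the Gorenstein ring $R$. That is, $\Lambda$ is the endomorphism ring of a reflexive $R$-module, is maximal Cohen–Macaulay, and has finite global dimension.

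**Lemma 2.1.** *The algebra $\Lambda_0$ has finite global dimension. The complex $\operatorname{RHom}_\Lambda(\Lambda_0,\Lambda)$ is concentrated in internal degree $-d$, for left and for right modules.*

*Proof.* Resolve a $\Lambda_0$-module by projective $\Lambda$-modules generated in degrees $\ge0$, and take the degree zero part. This proves the first claim.

The trace pairing gives $\operatorname{RHom}_R(\Lambda,R)\cong\Lambda$ as graded bimodules. Hence $\operatorname{RHom}_\Lambda(-,\Lambda)\cong\operatorname{RHom}_R(-,R)$. By (B2), $U\to\operatorname{Spec}R$ is a principal bundle outside codimension two. The volume form of $U$ is $K$-invariant of degree $d$, so $\omega_R\cong R(-d)$. By duality for $R\to R_0$, the complex $\operatorname{RHom}_R(\Lambda_0,\omega_R)$ lies in degree zero. ∎

Tensor products of the algebras $\Lambda_a$ and $\Lambda_{a,0}$ again have finite global dimension. Indeed, they are finite over finitely generated commutative algebras, and their simple modules are tensor products of simple modules.

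### 2.2 Chambers, walls and Higgs problems

Put $A=\bigotimes\Lambda_a$. For a $T$-invariant open set $Y\subset Z$, let $D(Y)$ be the bounded derived category of coherent equivariant right $A|_Y$-modules. The twists of $A$ by characters generate it as a thick category. Restriction to a smaller open set is the quotient by the objects supported on the complement.

Say that block $a$ is *active* at $z\in Z$ if some element of $R_a$ of positive degree is nonzero at $z$. Then $z$ is $\theta$-semistable exactly when $\theta$ lies in the cone spanned by the active charges.

Let $H$ be a subspace spanned by charges. Its **Higgs problem** consists of the blocks with $\beta_a\in H$ and the lattice $M\cap H$. Put $\kappa_H=\sum_{\beta_a\in H}d_a\beta_a$. A chamber of this problem is **minimal** if its closure contains $-\kappa_H$. The minimal phase is zero unless $H$ is relevant.

A wall $W$ determines a phase $\mathcal X_W$ of the Higgs problem of its span. The **wall category** is
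$$\mathcal Z_W=\mathcal X_W\otimes\bigotimes_{\beta_a\notin\operatorname{span}W}\operatorname{Perf}\Lambda_{a,0}.\tag{2.1}$$

### 2.3 Main Lemma

Let $W$ separate the chambers $C_\pm$. Let $\lambda$ be its primitive normal, positive on $C_+$, and put
$$\eta_\pm=\sum_{\pm\beta_a(\lambda)>0}d_a|\beta_a(\lambda)|.$$

**Lemma 2.2.** *If $\eta_+\ge\eta_-$, there is an SOD*
$$\mathcal X_{C_+}=\langle\mathcal Z_W,\dots,\mathcal Z_W,\mathcal X_{C_-}\rangle$$
*with $\eta_+-\eta_-$ copies of $\mathcal Z_W$.*

*Proof.* Let $Y$ be the semistable locus of a general point of $W$. Write $A=A^+\otimes A^-$, where $A^+$ collects the blocks with $\beta_a(\lambda)\ge0$. Grade by $\lambda$-weight, so that $A^+$ is non-negatively and $A^-$ non-positively graded.

Let $S\subset Y$ be the closed set where no block with $\beta_a(\lambda)>0$ is active. Let $F\subset S$ be the set where no block with $\beta_a(\lambda)\neq0$ is active. By the description of semistability, $Z_{C_+}=Y\setminus S$, and taking the limit along $\lambda$ gives an affine map $S\to F$.

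These sets carry the algebras $A_S=A_0^+\otimes A^-$ and $A_F=A^+_0\otimes A^-_0$. The equivariant derived category of $A_F$ on $F$ splits by $\lambda$-weight as $\bigoplus_w\mathcal F_w$. Since $\lambda$ is primitive, each $\mathcal F_w$ is equivalent to $\mathcal Z_W$. Consider the functors
$$r(E)=E\otimes^L_AA_F,\qquad k(N)=N\otimes^L_{A_F}A_S\in D(Y).$$
By the *weights* of $E\in D(Y)$ we mean those of $r(E)$. For an interval $I$, let $\mathcal GI$ consist of the objects with weights in $I$. Let $\mathcal K_w$ be the thick closure of $k(\mathcal F_w)$. A module supported on $S$ has a finite filtration by $A_S$-modules, so the $\mathcal K_w$ generate all objects supported on $S$.

*Step 1: the lowest weight.* Since $A_S$ is non-positively graded, there are no $A_S$-linear morphisms from $k(\mathcal F_v)$ to $k(\mathcal F_w)$ when $v>w$. Thus $E\otimes_A^LA_S$ has a finite filtration with pieces $k(r(E)_v)$, the lowest being a quotient. If $E$ has weights $\ge w$ and $N\in\mathcal F_w$, adjunction gives
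$$\operatorname{Hom}^*(E,k(N))=\operatorname{Hom}^*(r(E)_w,N).\tag{2.2}$$
The kernel of $A^+\to A_0^+$ has positive weights. So $k(N)$ has weights $\ge w$, and $r(k(N))_w=N$.

Two consequences follow. The functor $k$ is fully faithful on $\mathcal F_w$. Moreover, for $E$ as in (2.2), the cone of $E\to k(r(E)_w)$ has weights $>w$.

*Step 2: the highest weight.* The duality $R\mathcal Hom_A(-,A)$ negates weights. By Lemma 2.1, $\operatorname{RHom}_{A^+}(A_0^+,A^+)$ lies in weight $-\eta_+$. Checking on twists of $A_S$, we find that the duality exchanges $\mathcal K_w$ with the category $\mathcal K_{-w-\eta_+}$ of left modules. Step 1 for left modules now gives:

- Objects of $\mathcal K_w$ have weights in $[w,w+\eta_+]$.
- $\operatorname{Hom}^*(\mathcal K_w,E)=0$ if $E$ has weights $<w+\eta_+$.
- If $E$ has weights $\le w+\eta_+$, it receives a map from an object of $\mathcal K_w$ whose cone has weights $<w+\eta_+$.

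*Step 3: windows.* Remove the negative weights of an object by Step 1, and then its weights $\ge\eta_+$ by Step 2. Together with the vanishing statements, this gives
$$D(Y)=\langle\dots,\mathcal K_{-2},\mathcal K_{-1},\ \mathcal G[0,\eta_+),\ \mathcal K_0,\mathcal K_1,\dots\rangle .$$
Therefore $\mathcal G[0,\eta_+)\cong\mathcal X_{C_+}$.

Now replace $\lambda$ by $-\lambda$, which changes neither $F$ nor $r$. We get $\mathcal G[0,\eta_-)\cong\mathcal X_{C_-}$, and categories $\mathcal K'_v\cong\mathcal F_v$ with weights in $[v-\eta_-,v]$. Step 1 now removes the highest weight, so
$$\mathcal G[0,\eta_+)=\langle\mathcal K'_{\eta_+-1},\dots,\mathcal K'_{\eta_-},\mathcal G[0,\eta_-)\rangle .\qquad∎$$

### 2.4 The Yang–Yang decomposition

It remains to decompose the factors $\operatorname{Perf}\Lambda_0$ in (2.1). This category is the thick subcategory of $D^b[U_0/K]$ generated by the bundles $P_\mu=V(\mu)\otimes\mathcal O_{U_0}$ with $\mu\in\mathcal L$.

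Define
$$\varphi_j(y)=\frac1{2\pi}\int_0^y\arctan\frac uj\,du\quad(j>0),\qquad\varphi_0(y)=\frac{|y|}4,\qquad \Phi(\tau)=\sum_{(\gamma,j)}\varphi_j(\gamma(\tau)).$$
Write $\Phi=\Phi^++h$, where $h$ collects the terms with $j=0$. Both parts are $W_K$-invariant. By (B1), $\Phi^+$ is smooth and strictly convex.

Let $\pm\gamma_1,\dots,\pm\gamma_p$ be the nonzero weights of $U_0$. Then $h$ is the support function of
$$\Sigma_0=\Big\{\sum t_i\gamma_i:|t_i|\le\tfrac12\Big\}.$$
Its subdifferential $\partial h(\tau)$ is the face on which $t_i=\frac12\operatorname{sgn}\gamma_i(\tau)$ whenever $\gamma_i(\tau)\neq0$. Since $|\varphi_j'|<\frac14$ for $j>0$, the set $d\Phi^+(\tau)+\Sigma_0$ lies in the interior of $\Sigma$.

For $x$ in the interior of $\Sigma$, the function $\langle x,\tau\rangle-\Phi(\tau)$ is strictly concave and tends to $-\infty$. Let $e(x)$ be its maximum. The unique maximizer $\tau(x)$ is characterized by
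$$x\in d\Phi^+(\tau)+\partial h(\tau).\tag{2.3}$$
Since $h$ is homogeneous, at $\tau=\tau(x)$ we have
$$e(x)=\langle d\Phi^+(\tau),\tau\rangle-\Phi^+(\tau)=\frac1{4\pi}\sum_{(\gamma,j),\ j>0}j\log\Big(1+\frac{\gamma(\tau)^2}{j^2}\Big).\tag{2.4}$$
Call this number $e_\tau$.

**Lemma 2.3.** *Let $x,x'$ be interior points of $\Sigma$, and let $\tau=\tau(x)$.*

1. *If $e(x')\le e(x)$ and $\tau(x')\ne\tau$, then $\langle x',\tau\rangle<\langle x,\tau\rangle$.*
2. *If $x'\in d\Phi^+(\tau)+\Sigma_0$ and $\langle x',\tau\rangle<\langle x,\tau\rangle$, then $e(x')<e(x)$.*

*Proof.* For (1), we have $\langle x',\tau\rangle-\Phi(\tau)<e(x')\le e(x)=\langle x,\tau\rangle-\Phi(\tau)$.

For (2), every $\tau'$ satisfies
$$\langle x',\tau'\rangle-\Phi(\tau')\le\langle d\Phi^+(\tau),\tau'\rangle-\Phi^+(\tau')\le e(x).$$
The second inequality is strict unless $\tau'=\tau$, and in that case the first is strict. ∎

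For $\mu\in\mathcal L$ put $\tau_\mu=\tau(\mu+\rho)$. It is dominant, because $\mu+\rho$ is strictly dominant and $\Phi$ is invariant.

Fix one such $\tau$. Let $L$ be its centralizer in $K$, and let $\mathcal L_\tau=\{\mu\in\mathcal L:\tau_\mu=\tau\}$. Define
$$\mathcal H_\tau=\big\langle Q_\mu:\mu\in\mathcal L_\tau\big\rangle\subset D^b[U_0^\tau/L],\qquad Q_\mu=V_L(\mu)\otimes\mathcal O_{U_0^\tau}.$$

This is a full zonotope window for the unbroken group: $\mathcal L_\tau$ contains every $L$-dominant $\mu$ for which $x=\mu+\rho$ satisfies (2.3). Indeed, if $\alpha(\tau)>0$, strict convexity gives $\langle x-s_\alpha x,\tau-s_\alpha\tau\rangle>0$. Hence $\langle x,\alpha^\vee\rangle>0$, and $\mu$ is dominant.

**Proposition 2.4.** *The categories $\mathcal H_\tau$, for $\tau\in\{\tau_\mu\}$, embed in $\operatorname{Perf}\Lambda_0$ and form an SOD. We have $\operatorname{Hom}^*(\mathcal H_{\tau'},\mathcal H_\tau)=0$ if $\tau'\ne\tau$ and $e_{\tau'}\le e_\tau$. The group $K_0(\mathcal H_\tau)$ is free of rank $|\mathcal L_\tau|$.*

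*Proof.* Let $P$ be the parabolic subgroup with Levi factor $L$ whose nilradical $\mathfrak n$ has negative $\tau$-weights. Let $U'\subset U_0$ be cut out by the linear functions of negative $\tau$-weight. It is $P$-stable, and it projects $P$-equivariantly to $U_0^\tau$. Define
$$I_\tau(E)=R\!\operatorname{Ind}_P^K\big(E\otimes_{\mathcal O(U_0^\tau)}\mathcal O(U')\big).$$

*Generation.* Choose signs so that $\gamma_i(\tau)\ge0$ for all $i$. Resolve $\mathcal O(U')$ by the Koszul complex and apply the Borel–Weil–Bott theorem. Then $I_\tau(Q_\mu)$ is built from shifts of bundles $P_\nu$, where $\nu+\rho$ is conjugate to
$$x'=\mu+\rho-\sum_{i\in J}\gamma_i,\qquad J\subset\{i:\gamma_i(\tau)>0\}.$$
The set $J=\emptyset$ gives a map $P_\mu\to I_\tau(Q_\mu)$. For $J\ne\emptyset$, the subtraction changes some coefficients $t_i$ in (2.3) from $\frac12$ to $-\frac12$. So Lemma 2.3(2) applies, and gives $\nu\in\mathcal L$ and $e(\nu+\rho)<e_\tau$. Thus

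$(*)$ the cone of $P_\mu\to I_\tau(Q_\mu)$ is built from bundles $P_\nu$ with $\nu\in\mathcal L$ and $e(\nu+\rho)<e_\tau$.

By induction on $e$, the objects $I_\tau(Q_\mu)$ lie in $\operatorname{Perf}\Lambda_0$ and generate it.

*Morphisms.* For $\nu\in\mathcal L$, the space $\operatorname{Hom}^*(P_\nu,I_\tau Q_\mu)$ is computed by the Lie algebra cohomology complex
$$\big(\textstyle\bigwedge^\bullet\mathfrak n^*\otimes V(\nu)^*\otimes V_L(\mu)\otimes\mathcal O(U')\big)^L .$$
Before taking invariants, all $\tau$-weights here are at least $\langle\mu-\nu,\tau\rangle$.

If $e(\nu+\rho)\le e_\tau$ and $\tau_\nu\neq\tau$, this bound is positive by Lemma 2.3(1), and the complex vanishes. With $(*)$, this gives the stated semi-orthogonality.

If $\tau_\nu=\tau$, the bound is zero. Only $\bigwedge^0\mathfrak n^*$, $V_L(\nu)^*$ and $\mathcal O(U_0^\tau)$ then contribute. Using $(*)$ again,
$$\operatorname{Hom}^*(I_\tau Q_\nu,I_\tau Q_\mu)\cong\operatorname{Hom}^*(P_\nu,I_\tau Q_\mu)\cong\operatorname{Hom}^*(Q_\nu,Q_\mu).$$
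This composite sends $I_\tau(f)$ to $f$. So $I_\tau$ is fully faithful on $\mathcal H_\tau$.

*Ranks.* Grade $\Lambda_0$ by polynomial degree on $U_0$. It is Noetherian of finite global dimension, with degree zero part $\mathbb C^{\mathcal L}$. By Quillen's theorem on graded rings, the classes $[P_\mu]$ form a basis of $K_0$. By $(*)$, so do the classes $[I_\tau Q_\mu]$, and each of these lies in one piece. ∎

### 2.5 Formula for Multiplicity

*Proof of Theorem 1.2, with pieces labelled by the $\tau_\mu$.* Proposition 3.1 will identify these labels with the vacua.

Start at any chamber and cross walls with $\eta_+\ge\eta_-$ until a minimal chamber is reached. Apply Lemma 2.2 at each wall, and repeat the procedure on the factor $\mathcal X_W$ of (2.1). The walls, the numbers $\eta_+-\eta_-$ and the minimal chambers are those of the toric model. Passing to a Higgs problem also commutes with taking the toric model.

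So each run of this algorithm is a run of the toric algorithm of [KS]. A toric piece labelled by $H$ is replaced by
$$\mathcal Z_H\otimes\bigotimes_{\beta_a\notin H}\operatorname{Perf}\Lambda_{a,0}.$$
Different minimal chambers are joined by walls with $\eta_+=\eta_-$, so $\mathcal Z_H$ is well defined.

By Proposition 2.4, the displayed category has an SOD with one copy of $\mathcal Z_{H,\tau}$ for each $\tau$. By [KS, Theorem A], the number $n^{tor}_{C,H}$ of toric pieces labelled by $H$ is independent of the run. Hence
$$[\mathcal X_C:\mathcal Z_{H,\tau}]=n^{tor}_{C,H},\qquad\text{and likewise}\qquad n^B_{W,H,\tau}=n^{B,tor}_{W,H}.\tag{2.5}$$
In a CY problem $\eta_+=\eta_-$ at every wall, so all phases are equivalent. ∎

### 2.6 Examples

**Example 2.5.** Let $K=\mathrm{SL}_2$ and $U=U_1=(\mathbb C^2)^7$. Then $\Sigma=[-\frac72,\frac72]$ and $\mathcal L=\{0,1,2\}$. Equation (2.3) reads $\frac7\pi\arctan\tau=\mu+1$. There are three exceptional pieces, at $\tau_\mu=\tan\frac{(\mu+1)\pi}7$.

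**Example 2.6.** Let $K=\mathrm{Sp}(4)$, $U_0=(\mathbb C^4)^3$ and $U_1=(\mathbb C^4)^4$. The points $\mu+\rho$ are $(2,1)$, $(3,1)$ and $(3,2)$. In each coordinate, (2.3) reads $x\in\frac4\pi\arctan\tau+\frac32\partial|\tau|$. The three values of $\tau$ are
$$(\tan\tfrac\pi8,0),\qquad(\tan\tfrac{3\pi}8,0),\qquad(\tan\tfrac{3\pi}8,\tan\tfrac\pi8).$$
At the first two, an $\mathrm{SL}_2$ acting on $(\mathbb C^2)^3$ is unbroken, and $\mathcal H_\tau\cong D^b(\mathbb A^3)$. The third gives an exceptional object.

## 3. The Multiplicity Theorem

### 3.1 Vacua of a block

**Proposition 3.1.**

1. *For $b=1$ and $m>0$, the solutions of (1.1) modulo $W_K$ are indexed by $\mathcal L$. The solution indexed by $\mu$ tends to $i\tau_\mu$ as $m\to0^+$.*
2. *All solutions, for complex $b$ and $m$, satisfy $|\sigma|\le\mathrm{const}\cdot(|b|+|m|)$.*
3. *For $b=1$, every limit of solutions as $m\to0$ in $\mathbb C$ is conjugate to some $i\tau_\mu$.*

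*Proof.* (1) Taking absolute values in (1.1) gives $\sum\gamma\log|z_{\gamma,j}|=0$. Evaluate this on $\operatorname{Re}\sigma$, and group $(\gamma,j)$ with $(-\gamma,j)$:
$$\sum_{\text{pairs}}\operatorname{Re}\gamma(\sigma)\cdot\log\left|\frac{j+m+\gamma(\sigma)}{j+m-\gamma(\sigma)}\right|=0 .$$
Each term is positive unless $\operatorname{Re}\gamma(\sigma)=0$. The weights span, so $\sigma=i\tau$ with $\tau$ real. For such $\sigma$, equation (1.1) is equivalent to
$$d\Phi_m(\tau)\in\rho+M_K,\qquad\text{where }\Phi_m(\tau)=\sum\varphi_{j+m}(\gamma(\tau)).$$
By strict convexity, $d\Phi_m$ is a $W_K$-equivariant bijection from $\mathfrak t$ onto the interior of $\Sigma$. So regular solutions modulo $W_K$ correspond to strictly dominant points of $(\rho+M_K)\cap\Sigma$. These are the points $\mu+\rho$ with $\mu\in\mathcal L$.

The solution for $\mu$ maximizes $\langle\mu+\rho,\cdot\rangle-\Phi_m$. These concave functions converge locally uniformly as $m\to0^+$, and the limit has the unique maximizer $\tau_\mu$. Hence the maximizers converge to $\tau_\mu$.

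(2) The equations are invariant under scaling $(\sigma,b,m)$. If the bound failed, there would be solutions with $\sigma\to\sigma_\infty\neq0$ and $b,m\to0$.

The weights vanishing on $\sigma_\infty$ lie in some hyperplane spanned by weights. Let $\lambda$ be its primitive normal. The equation for $\lambda$ involves only weights with $\gamma(\sigma_\infty)\neq0$, and by self-duality its limit is
$$(-1)^{\frac12\sum|\gamma(\lambda)|}=(-1)^{\langle2\rho,\lambda\rangle}.$$
This contradicts (B3).

(3) The pairs $(\sigma,m)$ solving (1.1) form a variety cut out by $\operatorname{rank}K$ equations in an open subset of $\mathfrak t_{\mathbb C}\times\mathbb C$. By (2), its fibres over the $m$-line are bounded, hence finite. So each component is a curve dominating that line.

A limit at $m=0$ is therefore the value of a Puiseux branch $\sigma(m)$. This value can be computed along $m>0$, where (1) applies. ∎

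*Proof of Theorem 1.1.* By Proposition 3.1, the vacua are the points $i\tau_\mu$, and $\tau$ has multiplicity $|\mathcal L_\tau|$. Self-duality and (2.4) give
$$c_\tau=\prod_{(\gamma,j),\ j>0}\big(j^2+\gamma(\tau)^2\big)^{j/2}=\exp(2\pi e_\tau)\prod_{(\gamma,j),\ j>0}j^j .$$
So $c_\tau>0$, and ordering by $c_\tau$ is the same as ordering by $e_\tau$. The rest is Proposition 2.4. ∎

### 3.2 The discriminant

Consider a CY problem. A **massive vacuum** over $q\in M\otimes\mathbb C^*$ is a point $s\in\operatorname{Lie}T$, together with a solution $\sigma_a$ of (1.1) for each block, with $b=\beta_a(s)$ and $m=1$, such that
$$q=\prod_ac_a^{\beta_a},\qquad c_a=\prod_{(\gamma,j)\text{ in }U_a}z_{\gamma,j}^{\,j}.$$

**Proposition 3.2.** *If an unbounded sequence of massive vacua has $q\to q_0\in M\otimes\mathbb C^*$, then $q_0$ lies on some $\nabla_{H,\tau}$.*

*Proof.* By curve selection, replace the sequence by a meromorphic arc with parameter $\epsilon$. By Proposition 3.1(2), $s$ has a pole. Write $s=\epsilon^{-r}(s_\infty+\cdots)$ with $r>0$ and $s_\infty\ne0$.

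Let $I=\{a:\beta_a(s_\infty)=0\}$. For $a\notin I$, rescaling and Proposition 3.1(3) give $c_a\sim c_{\tau_a}\beta_a(s)^{d_a}$ for some vacuum $\tau_a$. For $a\in I$, Proposition 3.1(2) gives $\operatorname{ord}_\epsilon c_a>-rd_a$.

Since $q$ converges in the torus, $\sum(\operatorname{ord}_\epsilon c_a)\beta_a=0$. Adding $r\sum d_a\beta_a=0$ yields
$$\sum_{a\in I}(\operatorname{ord}_\epsilon c_a+rd_a)\beta_a=0 .$$
All coefficients are positive, so $H=\operatorname{span}\{\beta_a:a\in I\}$ is relevant. It lies in $s_\infty^\perp$, so it is proper and contains no other charge. The image of $q_0$ in $(M/M\cap H)\otimes\mathbb C^*$ is then the value of (1.2) at $s_\infty$. ∎

*Proof of Theorem 1.3.* If every $c_{\tau_a}$ is replaced by $1$, then (1.2) becomes the Horn parametrization of the component $\nabla_H^{tor}$ of the toric model. Therefore
$$\nabla_{H,\tau}=\Big(\prod_{\beta_a\notin H}c_{\tau_a}^{\beta_a}\Big)\cdot\nabla_H^{tor}.$$
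Translation in the torus does not change the weighted tropicalization. So $n^A_{W,H,\tau}=n^{A,tor}_{W,H}$.

The toric model is CY, and [HZ, Theorem 3.4] states that $n^{A,tor}_{W,H}=n^{B,tor}_{W,H}$ for every such problem. Now apply (2.5). ∎

### 3.3 Examples

**Example 3.3.** Take the block of Example 2.5 with charge $1$, and seven coordinates of charge $-2$. This is the Rødland model, with $\mathrm{GL}_2$ replaced by its double cover $\mathrm{SL}_2\times\mathbb C^*$. Formula (1.2) gives the three points
$$q=\Big(2\cos\frac{k\pi}7\Big)^{-14},\qquad k=1,2,3 .$$
They are the squares of the singular values found in [HT], and they match the three exceptional objects of the wall category.

If we use the block of Example 2.6 instead, with sixteen coordinates of charge $-1$, we again get three singular points. Two of them are mixed branches, each carrying $D^b(\mathbb A^3)$.

**Example 3.4.** Let $M=\mathbb Z^2$, and give the block of Example 2.5 the charge $(1,0)$. Add five coordinates of charge $(-2,0)$, two of charge $(0,1)$ and two of charge $(-2,-1)$. The proper relevant subspaces are $0$ and the horizontal axis $H$. The discriminant consists of $\nabla_H$ and three curves $\nabla_{0,\tau}$.

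On the wall $W=\mathbb R_{>0}(1,0)$, the Higgs problem has $\eta_+-\eta_-=14-10=4$. So $\mathcal Z_W$ has one copy of the strongly coupled phase $\mathcal Z_H$, and twelve exceptional objects, four for each $\tau$. Accordingly, $\nabla_H$ has multiplicity one on $W$, and each of the three curves has multiplicity four.
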